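\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\Di}{\mathrm{Di}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\ww}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Averaging Principle for Stochastically Driven Couette Flow in 2D\\ up to the Critical Noise Exponent}
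\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations on $\T\times[-1,1]$ with Navier boundary conditions, started near Couette flow and driven by additive noise of strength $\eps$. Arbon and Bedrossian proved an averaging principle for the $x$-independent mode when $\eps\le\nu^{3/4+}$. We prove stability and an averaging principle for all $\eps\le\nu^{1/2}|\log\nu|^{-C}$, on time intervals longer than any power of $\nu^{-1}$. The exponent $1/2$ is optimal. The averaged equation is explicit and has an inviscid drift. It approximates the mean vorticity in $L^\infty$ with relative error $\nu^{1/6}$, up to logarithms. Stability comes from energy estimates in strips of width $\nu^{1/3}$ which move with the fluid. Averaging comes from an exact corrector built from the resolvent of the Rayleigh operator.
\end{abstract}

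\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $w$ be the vorticity of a randomly forced viscous fluid in the channel $\T\times[-1,1]$ with Navier boundary conditions:
\begin{equation}\label{NS}
\begin{cases}
dw+v\cdot\nabla w\,dt=\nu\Delta w\,dt+\eps_0\Phi\,dV_t+\eps\Psi\,dW_t,\\
v=\nabla^\perp\Delta^{-1}w,\qquad w(t,x,\pm1)=1.
\end{cases}
\end{equation}
Here $\nabla^\perp=(\p_y,-\p_x)$ and $\Delta^{-1}$ is the Dirichlet inverse. The first noise does not depend on $x$, and the second has zero mean in $x$. Couette flow is $w=1$, $v=(y,0)$.

Following Arbon and Bedrossian \cite{AB}, write $w=1+\W(t,y)+\omega(t,x,y)$, where
\[
d\W=\nu\p_y^2\W\,dt+\eps_0\Phi\,dV_t,\qquad \W(t,\pm1)=0,\qquad \W(0)=\W_{in},
\]
and let $\mathcal U=y+\p_y\Delta^{-1}\W$ be the associated shear flow. Denote the $x$-average by $\langle\cdot\rangle$, and set $\omega_0=\langle\omega\rangle$, $\omega_{\neq}=\omega-\omega_0$ and $u=(u^1,u^2)=\nabla^\perp\Delta^{-1}\omega_{\neq}$. With primes denoting $y$-derivatives,
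\begin{gather}
d\omega+v\cdot\nabla\omega\,dt=(\nu\Delta\omega-\W'u^2)\,dt+\eps\Psi\,dW_t,\label{om}\\
\p_t\omega_0=\nu\p_y^2\omega_0-\p_y\J,\qquad \J=\langle u^2\omega\rangle.\label{om0}
\end{gather}
An averaging principle replaces the flux $\J$ by a function of the mean flow alone. One is proved in \cite{AB} for $\eps_0=\nu^{5/6}$ and $\eps=\nu^{2/3+\alpha}$ with $\alpha>1/12$. It reaches the viscous time $\nu^{-1}$ only for $\alpha>1/6$, and the convergence is in negative Sobolev norms. That paper asks whether $\alpha$ can be lowered, whether convergence holds in $L^2$, and whether the usual strong rate of fast-slow systems is attained. We answer these questions, for noise with one full derivative in $x$ and up to logarithms in the rate. The range turns out to be $\alpha>-1/6$.

\subsection{Assumptions and Set-Up}\label{setup}
Throughout,
\[
\lambda=\nu^{1/3},\qquad \ell=\log(1/\nu),\qquad \eps=\kappa\nu^{1/2},\qquad \eps_0=\kappa_0\nu^{1/2},\qquad T_\nu=e^{\ell^2}.
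\]
The measure on $\T$ is normalized, $(f,g)=\int fg$, and $\|f(y)\|$ without subscript is the $L^2_x$ norm. We let $H^s_D$ be the domain of $(-\Delta)^{s/2}$ with Dirichlet conditions. The space $H^1_0$ carries the norm $\|\nabla\cdot\|_{L^2}$, and $H^{-1}$ is its dual.

Partition $[-1,1]$ into intervals $I$ with lengths in $[\lambda,2\lambda]$, and define the uniformly local norms
\[
\|f\|_I^2=\frac1\lambda\int_I\|f(y)\|^2dy,\qquad \|f\|_\ul=\max_I\|f\|_I,\qquad \|f\|_\X=\|\p_xf\|_\ul+\lambda\|\p_yf\|_\ul .
\]
The noises are $\Phi\,dV_t=\sum_j\Phi_j(y)\,dV^j_t$ and $\Psi\,dW_t=\sum_j\Psi_j(x,y)\,dW_t^j$, with independent Brownian motions and real coefficients. We assume
\begin{equation}\label{noise}
\sum_j\|\Phi_j\|_{H^3_D}^2\le1,\qquad \sum_j\|\Psi_j\|_{W^{1,\infty}}^2\le1,\qquad \langle\Psi_j\rangle=0 .
\end{equation}
We also assume that $\sum_j\|\Psi_j\|^2_{H^2_D}$ and $\|\omega_{in}\|_{H^2_D}$ are finite, where $\omega_{in}=\omega(0)$. These two norms enter no estimate. By well-posedness (see \cite{CT}, \cite[Appendix A]{AB}) and parabolic regularity, there is a unique global solution, and $\omega\in C_tH^2_D\cap L^2_{t,loc}H^3_D$. This justifies our uses of It\^o's formula. When needed, we extend $\omega,\W,\Psi_j,u^2$ oddly and $v^1,\J$ evenly across the walls, so that \eqref{om} and \eqref{om0} hold for $y\in\R$.

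We now define the averaged drift. Introduce the Dini norm
\[
\|f\|_\Di=\sup_y\|f(y)\|+\int_0^1\sup_{|y-y'|\le h}\|f(y)-f(y')\|\,\frac{dh}h .
\]
A profile $U(y)$ is \emph{admissible} if $\int U=0$, $U'(\pm1)=1$ and $\|U''\|_\Di\le c_1$, where $c_1$ is a small absolute constant.

We recall the Plemelj--Privalov theorem (see \cite[Chapter III]{Ga}). The Cauchy integral of a Dini function on $\R$ supported in $[-2,2]$ is bounded by a multiple of its Dini norm. It is continuous up to the real axis, uniformly over families with a common Dini modulus. The same bound holds with the $C^{1/4}$ norm on both sides. Since $H_0^1\subset C^{1/2}_yL^2_x$, the change of variable $y\mapsto U(y)$ gives, for admissible $U$ and $\operatorname{Im}z>0$,
\begin{equation}\label{LAP}
\Big\|\frac f{U-z}\Big\|_{H^{-1}}\le C\|f\|_\Di,\qquad
\Big\|\frac{U''\varphi}{U-z}\Big\|_{H^{-1}}\le Cc_1\|\varphi\|_{H_0^1}\le\frac14\|\varphi\|_{H_0^1},
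\end{equation}
with norm continuity in $z$ up to the real axis. Hence the following are well defined for real $f,g$ with finite Dini norm:
\begin{equation}\label{defP}
\begin{gathered}
m_U(z;f,g)=\Big(\frac f{U-z},\Big(-\Delta+\frac{U''}{U-z}\Big)^{-1}\frac g{U-z}\Big),\\
\Pp_U(f,g)(y)=\frac{U'(y)}\pi\operatorname{Im}m_U(U(y)+i0;f,g),\qquad
\F(U)=\frac12\sum_j\Pp_U(\Psi_j,\Psi_j).
\end{gathered}
\end{equation}
The averaged equation is
\begin{equation}\label{avg}
\p_t\bar\omega_0=\nu\p_y^2\bar\omega_0-\eps^2\p_y\F(\bar U),\qquad \bar U=\mathcal U+\p_y\Delta^{-1}\bar\omega_0,\qquad \bar\omega_0(t,\pm1)=0,\qquad\bar\omega_0(0)=0 .
\end{equation}
The map $\F$ does not depend on $\nu$. In Section \ref{secavg} we solve \eqref{avg} up to the time $\sigma=\inf\{t:\|\W(t)\|_{H^3_D}\ge2c_0\}$, where $c_0$ is the constant of Theorem \ref{main}. We keep $\bar\omega_0$ constant afterwards.

\subsection{The Main Result}

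\begin{theorem}\label{main}
There are absolute constants $c_0,\nu_0>0$ and $K\ge1$ with the following property. Let $\nu<\nu_0$, $0<\kappa\le\ell^{-2K}$ and $0\le\kappa_0\le\ell^{-2K}$. Under the assumptions of Section \ref{setup}, suppose that
\[
\|\W_{in}\|_{H^3_D}\le c_0,\qquad\langle\omega_{in}\rangle=0,\qquad\|\omega_{in}\|_\X\le\kappa\nu^{1/3}.
\]
Then, with probability at least $1-e^{-\ell^2}$, we have $\sigma>T_\nu$ and
\begin{align}
\sup_{t\le T_\nu}\|\omega(t)\|_\X&\le\ell^{K}\kappa\,\nu^{1/3},\label{stab}\\
\sup_{t\le T_\nu}\|\omega_0(t)-\bar\omega_0(t)\|_{L^\infty}&\le\ell^{3K}\kappa^2\nu^{1/6}.\label{rate}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
If in addition $\kappa\ge\nu^N$ for some $N\ge1$, then for all $p\ge1$,
\[
\Big(\E\sup_{t\le\nu^{-N}}\|\omega_0(t)-\bar\omega_0(t)\|_{L^2}^p\Big)^{1/p}\le C(p,N)\,\ell^{3K}\kappa^2\nu^{1/6}.
\]
\end{corollary}

The next statement shows that the exponent $1/2$ cannot be lowered. If $\eps\gg\nu^{1/2}$, the flow leaves every ball around Couette flow well before the viscous time. Let $\mathfrak e=\frac12\sum_j\|\Psi_j\|_{H^{-1}}^2$.

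\begin{proposition}\label{sharp}
Let $M\ge1$, and let $\tau_M$ be the first time at which $\|w-1\|_{L^2}\ge M$. There is an absolute constant $C$ such that, if $\kappa^2\mathfrak e\ge CM^2$, then $\E\tau_M\le CM^2/(\mathfrak e\kappa^2\nu)$.
\end{proposition}

\begin{remark}
The averaged solution is $O(\kappa^2)$, and in general no smaller (Section \ref{secavg}). Thus \eqref{rate} is a relative error of $\nu^{1/6}$, up to logarithms. When $\kappa$ is a negative power of $\ell$, this is below every power of $\kappa$, so the nonlinearity of \eqref{avg} is resolved to all orders.
\end{remark}

\begin{remark}
The slow variable of \cite{AB} is $X_t=\nu^{1/6-\gamma/2}\kappa^{-2}\omega_0(\nu^{\gamma-1}t)$, with $\gamma\in[0,1/3)$. For $\gamma=0$ it is approximated there in $H^{-\theta}$, at a rate $\nu^c$ with $c<1/72$. In this normalization \eqref{rate} gives the rate $\nu^{1/3-\gamma/2}$ in $L^\infty$, up to logarithms, which is the rate asked for in \cite{AB}. It also shows that the part of $X$ generated by the flux is only $O(\nu^{1/6-\gamma/2})$, rather than of order one as suggested by the heuristic there.

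Our hypotheses are stronger than those of \cite{AB} in two respects. We use one $x$-derivative of the noise and the data, the latter in a uniformly local norm, where \cite{AB} uses $m\in(2/3,1)$ derivatives. We also place the whole initial mean in $\W_{in}$. Note too that the averaged equation of \cite{AB} is defined through a $\nu$-dependent invariant measure, and is not literally \eqref{avg}.
\end{remark}

\begin{remark}
We do not reach the endpoint at which $\kappa$ is a small constant. The proof keeps each of the $\nu^{-1/3}$ strips weakly nonlinear at all times, and for Gaussian noise such an argument must lose a logarithm. We also do not claim that the exponent $1/6$ in \eqref{rate} is optimal.
\end{remark}

\subsection{Literature Review}

\subsubsection{Stability Thresholds}
Without forcing, the threshold for the vorticity near Couette flow is $\nu^{1/2}$ in spaces which are only $L^2$ in $y$ \cite{MZ1,LMZ}. Smooth perturbations of size $\nu^{1/3}$ are stable \cite{MZ2}. In the channel with Navier conditions, stability at these two sizes is proved in \cite{BHIW} and \cite{WZ} respectively, and \cite{AB} builds on \cite{BHIW}. For slowly varying deterministic forces on $\T\times\R$, Masmoudi, Raees and Zhao \cite{MRZ} obtain stability at size $\nu^{2/3}|\log\nu|^{-1/2}$, with the non-zero modes again $O(\nu^{1/2})$ in $L^2$. We know of no earlier improvement of \cite{AB} for random forces.

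Noise of strength $\eps$ sustains vorticity of size $\eps\nu^{-1/6}$ at scale $\lambda$. The $L^2$ theory therefore stops at $\eps=\nu^{2/3}$, and the theory for smooth data does not apply. The norm $\X$ accommodates both known thresholds, since amplitude $\nu^{1/3}$ in one strip of width $\lambda$ means size $\nu^{1/2}$ in $L^2$.

\subsubsection{Averaging and Kinetic Theory}
The scaling $\eps\sim\nu^{1/2}$ is the classical one for inviscid limits of stationary measures \cite{KS}. Closed equations for the mean flow appear in the stochastic structural stability theory of Farrell and Ioannou \cite{FI}. Bouchet, Nardini and Tangarife \cite{BNT} derived them by formal averaging and showed that the drift stays finite without dissipation. Equation \eqref{avg} is a kinetic equation of their type. Woillez and Bouchet \cite{WB} expressed the inviscid drift through the Rayleigh equation.

We use the perturbed test function method \cite{PSV} where \cite{AB} uses Khasminskii's discretization. The form $m_U$ is that of the inverse of $-\nabla\cdot(U-z)^2\nabla$, which is the Rayleigh operator as written by Howard \cite{Ho}. Following displaced material lines is the idea of Lagrangian-mean theory \cite{AM}, and our local energy is a hypocoercive functional in the sense of \cite{Vi}.

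\subsection{Outline}\label{outline}
Set
\[
\mu=\ell^{-K},\qquad\delta=\kappa\lambda/\mu,\qquad\delta'=\mu^{1/2}\delta,\qquad T=\ell^3/\lambda .
\]
Then $\delta\le\mu\lambda$ and $\eps\sqrt T=\ell^{3/2}\mu\delta$. We write $X\lesssim Y$ if $X\le CY$ with $C$ absolute. We write $X\la Y$ if $X\le\ell^CY$ with $C$ \emph{independent of $K$}. The proof involves one more constant $R$. We choose $R$ large, then $c_0$ small, then $K$ large, then $\nu_0$ small. In particular $\ell^C\mu^{1/2}$ is as small as we wish for every exponent $C$ that occurs.

\emph{Martingales.} If a continuous Hilbert-valued martingale starts at $0$ and has quadratic variation at most $q^2$, its supremum is $\la q$ in $L^{\ell^3}(\mathbb P)$, by the Burkholder--Davis--Gundy inequality. Such bounds pass to sums and integrals by Minkowski's inequality, and to maxima over $\nu^{-C}$ indices. A random variable exceeds $e$ times its $L^{\ell^3}$ norm with probability at most $e^{-\ell^3}$. We apply this to at most $e^{2\ell^2}$ variables, and call $\G$ the event on which none of them does so. Then $\mathbb P(\G)\ge1-e^{-\ell^2}$. Inserting a deterministic increasing weight with values in $[0,1]$ in a stochastic integral at most doubles the supremum, by integration by parts.

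\emph{Windows.} A window is an interval $[t_0,t_0+2T]$ with $t_0\in T\mathbb N_0$. Let $\omega^\lambda=e^{\lambda^2\p_y^2}\omega_0$. On a window we freeze the mean flow by setting
\[
U=U_{t_0}=\mathcal U(t_0)+\p_y\Delta^{-1}\omega^\lambda(t_0),\qquad f=\omega-\omega^\lambda(t_0).
\]
The difficult term is $u^2\p_y\omega$. Since $u^2$ is typically of size $\eps$, it acts at rate $\eps/\lambda$, which exceeds the enhanced dissipation rate $\lambda$ once $\eps>\nu^{2/3}$. However, $u^2$ oscillates along the flow. We measure the displacement it causes at height $\theta\in[-1,1]$ by the solution $\zeta(t,x,\theta)$ of
\begin{equation}\label{zeta}
(\p_t+U(\theta)\p_x+\lambda|\p_x|)\zeta=\Pi u^2(t,x,\theta),\qquad\zeta(t_0)=0,
\end{equation}
where $\Pi$ projects onto the $x$-frequencies $0<|k|\le1/\lambda$.

Let $\tau$ be the minimum of $\sigma$, $T_\nu$, and the first time $t$ at which equality holds, for some window containing $t$, in one of
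\begin{equation}\label{boot}
\begin{gathered}
\|\omega(t)\|_\X\le\delta,\qquad\|\omega_0(t)-\omega_0(t_0)\|_{L^\infty}\le\delta,\qquad\sup_\theta\sum_k|k||\zeta_k(t,\theta)|\le\delta,\\
\max_I\ \lambda\int_{t_0}^t\big(\lambda\|\nabla\p_x\omega\|_I+\lambda^2\|\p_y^2\omega\|_I\big)^2ds\le\delta^2,\qquad\|\W(t)-\W(t_0)\|_{C^1}\le\mu\lambda .
\end{gathered}
\end{equation}
All martingales involving $\omega$ are stopped at $\tau$.

\begin{proposition}\label{apriori}
On $\G$ we have $\tau=T_\nu<\sigma$. Moreover, on every window and for $t\le T_\nu$,
\begin{equation}\label{damp}
\int_{t_0}^t\big\||\p_x|^{3/2}u\big\|_{L^2}^2\,ds\la\delta^2 .
\end{equation}
\end{proposition}

This is proved in Section \ref{secapriori}. We bound $\zeta$ by the dissipation, and then bound the dissipation by an energy estimate in strips displaced by $\zeta$. Since $c_0$ does not depend on $\nu$, the linear part of this loop must not lose any logarithm. Section \ref{secfrozen} shows that $\Pp_U$ is an exact corrector for $\J$. Section \ref{secavg} solves \eqref{avg}, and Section \ref{secproof} completes the proofs.

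\section{Local Energy Structure and \textit{a priori} Estimates}\label{secapriori}

\subsection{The Shear Flow and the Velocity}

\begin{lemma}\label{shear}
On $\G$ we have $\sigma>T_\nu$, and the last inequality in \eqref{boot} is strict for $t\le T_\nu$.
\end{lemma}
\begin{proof}
At each $t_0$, the stochastic convolution in $\W$ is Gaussian in $H^3_D$ with variance $\lesssim\kappa_0^2$, so it is $\la\mu^2$. The convolution restarted at $t_0$ is $\la\eps_0\sqrt T\la\mu^2\lambda$ in $H^3_D$ throughout the window, by the martingale bound applied to each sine mode. Finally $\|(e^{\nu s\p_y^2}-1)\W(t_0)\|_{C^1}\lesssim(\nu T)^{2/3}\la\lambda^{4/3}$ for $s\le2T$.
\end{proof}

In the rest of this section all times are at most $\tau$. The one-dimensional Sobolev inequality gives
\begin{equation}\label{prod}
\big\|\sup_{y\in I}|h|\big\|\lesssim\|h\|_I+\lambda\|\p_yh\|_I,\qquad
\|gh\|_I\lesssim(\|g\|_I+\|\p_xg\|_I)(\|h\|_I+\lambda\|\p_yh\|_I).
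\end{equation}
The heat kernel gives, for $\xi\ge\lambda^2$,
\begin{equation}\label{heat}
\|\p_y^je^{\xi\p_y^2}h\|_{L^\infty}\lesssim\xi^{-j/2}\|h\|_\ul,\qquad
|\omega_0-\omega^\lambda|(y)\lesssim\int e^{-|y-y'|/\lambda}|\p_y\omega_0(y')|\,dy'.
\end{equation}
So $\p_y\omega^\lambda$ is $O(\mu)$ with Lipschitz constant $O(\mu/\lambda)$. Its Dini norm is $O(\mu\ell)$, and $U$ is admissible.

The Green function $G_k$ of $\Delta_k=\p_y^2-k^2$ satisfies, for $k\ne0$ and $y\neq y'$,
\begin{equation}\label{green}
|\p_y^i\p_{y'}^jG_k(y,y')|\lesssim|k|^{i+j-1}e^{-|k||y-y'|},\qquad i+j\le2 .
\end{equation}
Therefore
\begin{equation}\label{BS}
\|u(y)\|_{H^1_x}\lesssim\int\|\p_x\omega(y')\|\,dy',\qquad
\|(1-\Pi)u(y)\|_{H^1_x}\lesssim\int e^{-|y-y'|/\lambda}\|\p_x\omega(y')\|\,dy'.
\end{equation}
Let $q=\langle v^1\rangle-U$, so that $q'=\W(t)-\W(t_0)+\langle f\rangle$. From \eqref{boot}, \eqref{heat} and \eqref{BS},
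\begin{equation}\label{basic}
\|f\|_\ul+\|f\|_\X\lesssim\delta,\qquad\|q'\|_{L^\infty}+\sup_y\|v^1(y)-U(y)\|_{H^1_x}\lesssim\mu\lambda,\qquad\|\p_x\nabla u\|_\ul\lesssim\ell\delta .
\end{equation}
For the last bound, use the $L^2$ boundedness of $\nabla^2\Delta^{-1}$ on the part of $\p_x\omega$ within distance $\lambda$ of $I$, and $|k|e^{-|k|d}\le1/d$ on the rest. By \eqref{boot} and the frequency cutoff,
\begin{equation}\label{zpt}
|\zeta|+|\zeta_x|+\lambda|\zeta_{xx}|+\lambda^2|\zeta_{xxx}|\lesssim\delta .
\end{equation}
The velocity of the fluid across the translates of the curve $y=\theta+\zeta(t,x,\theta)$ is
\begin{equation}\label{b}
b:=(\p_t+v\cdot\nabla)(y-\zeta)=u^2(y)-\Pi u^2(\theta)+\lambda|\p_x|\zeta-(v^1(y)-U(\theta))\zeta_x ,
\end{equation}
where $\theta$ is held fixed. By \eqref{boot}, \eqref{BS} and \eqref{basic},
\begin{equation}\label{bpt}
|b|\la\lambda\delta\qquad\text{for }|y-\theta|\le\ell\lambda .
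\end{equation}
This gains a factor $\lambda$ over the bound for $u^2$.

\subsection{A Normal Form}
Define
\[
n(t,x,\theta)=\int_\theta^{\theta+\zeta}g\,dy,\qquad g=\omega(t,x,y)+\W(t_0,y)-(\omega^\lambda+\W)(t_0,\theta),\qquad \Sigma_j=\int_\theta^{\theta+\zeta}\Psi_j\,dy .
\]

\begin{lemma}\label{nf}
With $U$, $u^2$ and $f$ evaluated at height $\theta$,
\begin{equation}\label{neq}
dn+U\p_xn\,dt=(u^2f+\Rr)\,dt+\eps\sum_j\Sigma_j\,dW^j,\qquad n(t_0)=0,
\end{equation}
where, for every $\theta$,
\[
\|n(\theta)\|_{H^1_x}\lesssim\lambda\delta',\qquad\Big(\lambda\int_{t_0}^t\|\Rr(\theta)\|^2ds\Big)^{1/2}\la\lambda^2\delta',\qquad\sum_j\|\Sigma_j(\theta)\|_{H^1_x}^2\lesssim\delta^2 .
\]
\end{lemma}
\begin{proof}
For fixed $\theta$ we have $dg+\nabla\cdot(vg)\,dt=S_0\,dt+\eps\Psi\,dW$, where $S_0=\nu\Delta\omega-(\W'(t)-\W'(t_0))u^2$. Also $g=f$ at $y=\theta$. Leibniz's rule gives \eqref{neq} with
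\[
\Rr=-(bg)|_{y=\theta+\zeta}-\p_x\int_\theta^{\theta+\zeta}(v^1-U(\theta))g\,dy+\int_\theta^{\theta+\zeta}S_0\,dy .
\]
For $|y-\theta|\le\delta$, the difference $g-f$ is independent of $x$ and $O(\delta)$, and $\|v^1(y)-U(\theta)\|_{H^1_x}\lesssim\lambda$. By \eqref{prod} and \eqref{basic}, the trace of $g$ on $y=\theta+\zeta$ is $O(\delta)$ in $L^2_x$. By Cauchy--Schwarz, any $h$ satisfies
\[
\Big\|\int_\theta^{\theta+\zeta}h\,dy\Big\|\le\int_{\theta-\delta}^{\theta+\delta}\|h(y)\|\,dy\lesssim\mu^{1/2}\lambda\max_{I:\ \operatorname{dist}(\theta,I)\le\lambda}\|h\|_I .
\]
The trace terms in $\Rr$, including the one produced by $\p_x$, are $\la\lambda\delta^2$ by \eqref{zpt} and \eqref{bpt}. The integral terms are $\la\mu^{1/2}\lambda\cdot\lambda\delta$ in the stated norm. Here we use that $H^1_x$ is an algebra, and the second line of \eqref{boot} for $S_0$. The same two facts bound $n$ and $\p_xn=\zeta_xg|_{y=\theta+\zeta}+\int_\theta^{\theta+\zeta}\p_x\omega\,dy$. The bound on $\Sigma_j$ follows from \eqref{noise} and \eqref{zpt}.
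\end{proof}

Now rename $\theta$ as $y$ in $n$, $\Rr$ and $\Sigma_j$, and put $\rho=f+\p_yn$. We have $df+\nabla\cdot(vf)\,dt=(S_0-U''u^2)\,dt+\eps\Psi\,dW$. Adding the $y$-derivative of \eqref{neq} cancels $\p_y(u^2f)$, and leaves the following identity in $H^{-1}$:
\begin{equation}\label{rho}
d\rho+(U\p_x\rho+U''u^2)\,dt=(\nu\p_y^2\omega+E+\p_y\Rr)\,dt+\eps\sum_j(\Psi_j+\p_y\Sigma_j)\,dW^j .
\end{equation}
Here $E=S_0-\nu\p_y^2\omega-\p_x((v^1-U)f)-U'\p_xn$. By \eqref{boot}, \eqref{basic} and Lemma \ref{nf},
\begin{equation}\label{Ebd}
\Big(\lambda\int_{t_0}^t\|E\|_I^2\,ds\Big)^{1/2}\la\lambda\delta'.
\end{equation}

\begin{lemma}\label{zero}
On $\G$ we have $\lambda\|\p_y\omega^\lambda(t)\|_{L^\infty}+\|\omega^\lambda(t)-\omega^\lambda(t_0)\|_{L^\infty}\la\delta'$.
\end{lemma}
\begin{proof}
Average \eqref{neq} in $x$ and note that $\langle u^2f\rangle=\J$. The martingale is $\la\eps\sqrt T\delta\la\lambda\delta'$ in each $\|\cdot\|_I$. Hence $\|\int_s^{s'}\J\|_\ul\la\lambda\delta'$ whenever $|s-s'|\le2T$. By \eqref{om0},
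\[
\p_y^j\omega^\lambda(t)=-\int_0^t\p_y^{j+1}e^{(\lambda^2+\nu(t-s))\p_y^2}\J(s)\,ds .
\]
Integrate by parts in $s$ on each interval $i-1\le\lambda(t-s)\le i$. By \eqref{heat}, this interval contributes $\la(i\lambda^2)^{-(j+1)/2}\lambda\delta'$. Summing over $i\le T_\nu$ gives $\lambda^j\|\p_y^j\omega^\lambda\|_{L^\infty}\la\delta'$ for $j=1,2$. The remaining bound follows from
\[
\omega^\lambda(t)-\omega^\lambda(t_0)=\nu\int_{t_0}^t\p_y^2\omega^\lambda\,ds-\p_ye^{\lambda^2\p_y^2}\int_{t_0}^t\J\,ds.\qedhere
\]
\end{proof}

\subsection{Control of the Displacement}
Fix a window and a time $t\le\tau$ in it. For a scalar function $h$ of time, set
\[
a(s)=e^{\lambda\ell^{-2}(s-t)},\qquad\ww h^2=\lambda\int_{t_0}^ta(s)^2h(s)^2\,ds .
\]
For a field $h$ we abbreviate $\ww h_I=\ww{\|h\|_I}$ and $\ww{h(y)}=\ww{\|h(y)\|}$. Let
\[
D=\max_I\big(\ww{\p_x\omega}_I+\lambda\ww{\p_y\omega}_I\big),\qquad\iota=a(t_0)\|\omega(t_0)\|_\X,\qquad\D=D+\ell^{C_1}(\delta'+\iota),
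\]
where $C_1$ is a large absolute constant. Note that $\D\la\delta$.

\begin{proposition}\label{disp}
On $\G$, for $\theta,y\in[-1,1]$ with $|y-\theta|\le10R\lambda$,
\begin{align}
\ww{\zeta_{xx}(\theta)}&\lesssim\D,&\ww{\p_x(u^2(y)-\Pi u^2(\theta))}&\le C_R\lambda\D,\label{nolog}\\
\sum_k|k||\zeta_k(t,\theta)|&\la\D,&\ww{\,\||\p_x|^{3/2}u\|_{L^2}}&\lesssim\lambda^{1/2}\D .\label{withlog}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $\rho$.} The modes $|k|>1/\lambda$ contribute $O(\lambda D)$ to \eqref{nolog}, by \eqref{BS}, and $O(\lambda^{1/2}D)$ to the second bound in \eqref{withlog}. For the others, write
\[
\Pi u^2=-\p_x\Delta^{-1}\Pi\rho+u^n,\qquad u^n=\Pi\p_x\Delta^{-1}\p_yn .
\]
By \eqref{green} and Lemma \ref{nf},
\[
\|\p_xu^n(y)\|\lesssim\int\frac{\|\p_xn(y')\|}{\lambda+|y-y'|}\,dy'\la\lambda\delta',\qquad
\big\||\p_x|^{3/2}\Pi\nabla\Delta^{-1}\p_yn\big\|_{L^2}\lesssim\lambda^{1/2}\delta'.
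\]
The part $\zeta^n$ of $\zeta$ driven by $u^n$ satisfies $|k|\ww{|\zeta_k^n|}+|k|^{1/2}|\zeta^n_k(t)|\lesssim\lambda^{-1}\ww{|u^n_k|}$, because of the damping in \eqref{zeta}. So all contributions of $n$ are acceptable. It remains to treat the velocity $\nabla^\perp\Delta^{-1}\Pi\rho$ and the displacement $\tilde\zeta=\zeta-\zeta^n$. By conjugation we may take $1\le k\le1/\lambda$.

\emph{Step 2: a Volterra equation.} Let $\varrho=a\rho_k1_{[t_0,t]}$. By \eqref{rho}, for times $s\le t$,
\[
d\varrho+ikU\varrho\,ds=ikU''\Delta_k^{-1}\varrho\,ds+dF .
\]
Here $dF$ consists of the atom $a(t_0)\omega_k(t_0)$ at $t_0$ and of the $k$-th mode of
\[
a1_{[t_0,t]}\Big[(\nu\p_y^2\omega+E-U''u^n+\p_y\Rr+\lambda\ell^{-2}\rho)\,ds+\eps\sum_j(\Psi_j+\p_y\Sigma_j)\,dW^j\Big].
\]
The kernels
\[
e_0(s)=(1+\lambda ks)e^{-k(\lambda+iU)s}1_{s\ge0},\qquad e_1(s)=(\lambda k)^2s\,e^{-k(\lambda+iU)s}1_{s\ge0}
\]
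are such that $(\p_s+ikU)e_0+e_1$ is the Dirac mass at $0$. Hence, for times $s\le t$,
\[
\varrho=\mathcal T\varrho+H,\qquad\mathcal T\varrho=e_0*(ikU''\Delta_k^{-1}\varrho),\qquad H=e_0*dF+e_1*\varrho .
\]
Write $\hat h(c)=\int e^{ikcs}h(s)\,ds$, so that $k\int|\hat h|^2dc=2\pi\int|h|^2ds$. With $Z=\lambda+i(U-c)$,
\[
k\hat e_0=Z^{-1}+\lambda Z^{-2},\qquad\hat e_1=\lambda^2Z^{-2}.
\]
By \eqref{LAP} and $\|\lambda Z^{-2}\|_{L^1_y}\lesssim1$, the operator $\mathcal T$ has norm at most $1/2$ on $L^2(\R;H^{-1})$. It is causal, so $(1-\mathcal T)^{-1}H$ agrees with $\varrho$ up to time $t$. Put $\psi=\Delta_k^{-1}(1-\mathcal T)^{-1}H$ and $h_k(c)=k^{3/2}\|\hat H(c)\|_{H^{-1}}$. Then
\begin{equation}\label{psi}
k^{3/2}\|(k,\p_y)\hat\psi(c)\|_{L^2}+k^2\|\hat\psi(c)\|_{L^\infty}\lesssim h_k(c).
\end{equation}

\emph{Step 3: the source.} Let $h^\sharp$ denote the transform of $ah_k1_{[t_0,t]}$. Define the following functions of $(k,c)$:
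\begin{align*}
L_I&=\lambda^2\|(\p_y\omega)^\sharp\|_I+\lambda k\|\omega^\sharp\|_I,\\
Q_I&=\|(E-U''u^n)^\sharp\|_I+\lambda^{-1}\|\Rr^\sharp\|_I+k\|n^\sharp\|_I+\lambda\ell^{-2}\|\omega^\sharp\|_I,\\
M&=\frac\iota k+\max_I\sup_{s'}\Big\|\eps\sum_j\int_{t_0}^{s'}e^{ikcs}\big(\Psi_{j,k},\lambda^{-1}\Sigma_{j,k}\big)\,dW^j_s\Big\|_I ,
\end{align*}
where $s'\le\tau$ ranges over the window. Plancherel's identity, Lemma \ref{nf} and \eqref{Ebd} give
\begin{equation}\label{LQ}
\sum_kk\int L_I^2\,dc\lesssim\lambda\D^2,\qquad\sum_kk\int Q_I^2\,dc\lesssim\ell^{-4}\lambda\D^2 .
\end{equation}
The martingales in $M$ do not depend on $t$ and have quadratic variation $\lesssim\eps^2T/k^2\la(\delta'/k)^2$. Hence on $\G$,
\begin{equation}\label{Mbd}
\sum_kk\int\Big(\frac1{(1+|c|)^2}+\frac\lambda{(\lambda+|c-c'|)^2}\Big)M^2\,dc\le\ell^{-2}\D^2\qquad\text{for }|c'|\le3 .
\end{equation}
It suffices to impose this for $c'$ in a $\lambda$-net.

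Let $d_I(c)=1+\operatorname{dist}(c,U(I))/\lambda$, which is comparable to $|Z|/\lambda$ on $I$. Then $\sum_Id_I^{-2}\lesssim1$ and $\sum_Id_I^{-1}\lesssim\ell/(1+|c|)$. On $I$,
\[
|k\hat e_0|\lesssim(\lambda d_I)^{-1},\qquad|k\p_y\hat e_0|\lesssim(\lambda d_I)^{-2},\qquad|\hat e_1|+\lambda|\p_y\hat e_1|\lesssim d_I^{-2}.
\]
For $\varphi\in H_0^1(-1,1)$ put $[\varphi]_I=\|\varphi\|_{L^\infty(I)}+\lambda\|\varphi'\|_I$. Integrating by parts once in each term which is a $y$-derivative, we find
\begin{equation}\label{test}
k|(\hat H,\varphi)|\lesssim\sum_I\Big(\frac{\|\varphi\|_{L^\infty(I)}}{d_I^2}+\frac{\lambda\|\varphi'\|_I}{d_I}\Big)L_I+\sum_I\frac{[\varphi]_I}{d_I}(Q_I+M).
\end{equation}
Now $h_k$ is the supremum of the left side over $\|(k,\p_y)\varphi\|_{L^2}^2\le k$. Such $\varphi$ satisfy $\|\varphi\|_{L^\infty}\le1$ and $\sum_I\lambda^2\|\varphi'\|_I^2\le\lambda k\le1$. By Cauchy--Schwarz,
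\[
h_k^2\lesssim\sum_Id_I^{-2}L_I^2+\ell\sum_Id_I^{-1}Q_I^2+\ell^2(1+|c|)^{-2}M^2 .
\]
Let $\mathbf h^2=\sum_kkh_k^2$. From \eqref{LQ} and \eqref{Mbd}, since there are $O(1/\lambda)$ intervals,
\begin{equation}\label{hbd}
\int_{c'}^{c'+\lambda}\mathbf h^2\,dc\lesssim\lambda\D^2\quad\text{for }|c'|\le3,\qquad\qquad\int_\R\mathbf h^2\,dc\lesssim\D^2 .
\end{equation}

\emph{Step 4: conclusion.} The second bound in \eqref{withlog} follows from \eqref{psi}, \eqref{hbd} and Plancherel's identity.

Let $d_\theta(c)=1+|c-U(\theta)|/\lambda$. By \eqref{zeta}, $a\tilde\zeta_k$ agrees on $[t_0,t]$ with the function whose transform is $-ik\hat\psi/(kZ-\lambda\ell^{-2})$, evaluated at $\theta$. This transform is $\lesssim h_k/(k^2\lambda d_\theta)$. Plancherel's identity, Fourier inversion and \eqref{hbd} give
\[
\ww{\tilde\zeta_{xx}}^2\lesssim\frac1\lambda\int\frac{\mathbf h^2}{d_\theta^2}\,dc\lesssim\D^2,\qquad
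\sum_kk|\tilde\zeta_k(t)|\lesssim\frac{\ell^{1/2}}\lambda\int\frac{\mathbf h}{d_\theta}\,dc\la\D .
\]

For the second bound in \eqref{nolog}, let constants depend on $R$. Take $\varphi=k(G_k(y,\cdot)-G_k(\theta,\cdot))$. By \eqref{green},
\[
[\varphi]_I\lesssim k\lambda e^{-k\operatorname{dist}(\theta,I)}\lesssim1/d_I(U(\theta)).
\]
We have $k^2(\hat\psi(y)-\hat\psi(\theta))=k(\hat H,\varphi)+k(ik\hat e_0U''\hat\psi,\varphi)$. The last term is $\lesssim k\ell\|\hat\psi\|_{L^\infty}\|\varphi\|_{L^\infty}\lesssim\ell\lambda h_k$. Also $\sum_Id_I(c)^{-1}d_I(U(\theta))^{-1}\lesssim\ell/d_\theta(c)$. So \eqref{test} gives
\[
k^4|\hat\psi(y)-\hat\psi(\theta)|^2\lesssim\sum_I\frac{L_I^2+Q_I^2}{d_I(U(\theta))^2}+\frac{\ell^2M^2}{d_\theta^2}+\ell^2\lambda^2h_k^2 .
\]
Apply $\lambda\sum_kk\int dc$. By \eqref{LQ}, \eqref{Mbd} and \eqref{hbd}, the result is $\lesssim\lambda^2\D^2$.
\end{proof}

\subsection{Dissipation Estimates in Moving Strips}

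\begin{proposition}\label{energy}
On $\G$,
\[
\D+\|\omega(t)\|_\X+\max_I\big(\lambda\ww{\nabla\p_x\omega}_I+\lambda^2\ww{\p_y^2\omega}_I\big)\la\delta'+\iota .
\]
\end{proposition}

\begin{proof}
Fix an interval $I_0$. If its distance to the walls is at least $3R\lambda$, let $\theta$ be its midpoint and $r=R\lambda$. Otherwise let $\theta=\pm1$ be the nearest wall and $r=4R\lambda$; in this case $\zeta(\cdot,\cdot,\theta)=0$. From now on $\zeta=\zeta(s,x,\theta)$.

Let $\chi=\chi_0((y-\theta-\zeta)/r)$, where $\chi_0$ is smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then $\chi=1$ on $\T\times I_0$. Its support is covered by $O(R)$ strips $\T\times I$ lying within distance $10R\lambda$ of $\theta$. Below, $I$ denotes any of these. Set
\[
\Gamma=\p_x+\zeta_x\p_y,\qquad\beta=\W'(t_0,\theta),\qquad g=\omega-\omega^\lambda(t_0,\theta)+\beta\zeta,\qquad A=\Gamma g,\qquad B=\lambda\p_yg ,
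\]
so that $|\beta|\lesssim c_0$ and
\begin{equation}\label{back}
\lambda\p_y\omega=B,\qquad\p_x\omega=A-\lambda^{-1}\zeta_xB-\beta\zeta_x .
\end{equation}

\emph{Step 1: the energy inequality.} We have $\p_s+v\cdot\nabla=(\p_s+\zeta_s\p_y)+v^1\Gamma+b\p_y$. The three vector fields $\p_s+\zeta_s\p_y$, $\Gamma$ and $\p_y$ commute, and $\Gamma v^1+\p_yb=0$. Let $\mathcal L=\p_s+v\cdot\nabla-\nu\Delta$ and $w_0=\langle w\rangle\in[1/2,3/2]$. Omitting the noise,
\[
\mathcal Lg=S,\qquad\mathcal LA=\Gamma S+N_A,\qquad\mathcal LB=-\lambda w_0A+\lambda\p_yS+N_B,
\]
where
\begin{align*}
S&=(\beta-\W')u^2-\beta b-\nu\beta\zeta_{xx},\\
N_A&=(\p_yb)A-\lambda^{-1}(\Gamma b)B-\nu(2\zeta_{xx}\p_x+\zeta_{xxx})\p_y\omega,\\
N_B&=-\lambda(\p_yu^1)A-(\p_yb)B .
\end{align*}
Let $\mathcal E=g^2+(A+B)^2+A^2$. The viscosity and the term $-\lambda w_0A$ contribute to $\mathcal L\mathcal E$ at most
\[
-2\lambda(B^2+w_0AB+w_0A^2)-2\nu(|\nabla(A+B)|^2+|\nabla A|^2)\le-c\lambda\mathsf D,
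\]
where $\mathsf D=A^2+B^2+\lambda^2|\nabla A|^2+\lambda^2|\nabla B|^2$ and $c>0$ is absolute. By \eqref{zpt} and \eqref{bpt},
\[
|(\p_s+v\cdot\nabla+\nu\Delta)(a^2\chi^2)|\lesssim\lambda R^{-2}a^2 .
\]
If $\theta=\pm1$, then $g=A=\p_yB=S=0$ on the wall. There $\p_y\mathcal E=2B\p_yA=\lambda^{-1}\p_x(B^2)$ integrates to zero, so no boundary term appears. It\^o's formula gives
\begin{equation}\label{en}
\frac1\lambda\int\chi^2\mathcal E(t)+c\int_{t_0}^ta^2\!\int\chi^2\mathsf D\,ds\le C_R\iota^2+\frac C{R^2}\sum_I\ww{\mathcal E^{1/2}}_I^2+\mathsf T_S+\mathsf T_N+\mathsf T_W .
\end{equation}
The last three terms come from $S$, from $N_A$ and $N_B$, and from the noise.

\emph{Step 2: the cutoff.} Write
\[
g=\omega_{\neq}+(\omega_0-\omega^\lambda)+(\omega^\lambda(s,y)-\omega^\lambda(t_0,\theta))+\beta\zeta .
\]
By \eqref{heat}, Lemma \ref{zero}, \eqref{nolog} and \eqref{back}, we get $\ww{\mathcal E^{1/2}}_I\lesssim\D$. The constant does not depend on $R$, since $R\le\ell$ is absorbed by the factor $\ell^{C_1}$ in $\D$. So the second term on the right of \eqref{en} is $\lesssim\D^2/R$.

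\emph{Step 3: the source.} By \eqref{b} and \eqref{nolog}, $\ww{\|b(y)\|_{H^1_x}}\le C_R\lambda\D$. Moreover $|\beta-\W'|\le C_Rc_0\lambda$, $\ww{\|u^2(y)\|_{H^1_x}}\lesssim D$ and $\nu\|\zeta_{xxx}\|\le\lambda^2\|\zeta_{xx}\|$. Hence
\[
\ww{\|S(y)\|_{H^1_x}}\le C_Rc_0\lambda\D .
\]
In $\mathsf T_S$, integrate the terms $\lambda\p_yS$ and $\zeta_x\p_yS$ by parts in $y$. Young's inequality then bounds $\mathsf T_S$ by $C_Rc_0\D^2$ plus half of the dissipation in \eqref{en}.

\emph{Step 4: the nonlinear terms.} Note that $\p_yb=\p_yu^2-\zeta_x\p_yv^1$. By \eqref{boot}, \eqref{basic} and \eqref{nolog},
\begin{align*}
\ww h_I+\ww{\p_xh}_I&\la\delta&&\text{for }h=\p_yb,\ \p_yu^1,\ B,\\
\ww h_I+\lambda\ww{\p_yh}_I&\la\delta&&\text{for }h=A,\ B,\ \lambda^{-1}\p_xb .
\end{align*}
Apart from the viscous commutator, each term of $N_A$ and $N_B$ is a bounded multiple of a product of one function from each line, so \eqref{prod} applies. For the commutator we use \eqref{zpt}. Altogether,
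\[
\lambda\int_{t_0}^ta^2(\|N_A\|_I+\|N_B\|_I)\,ds\la\delta^2+\mu\lambda\delta .
\]
Since $\|A\|_I+\|B\|_I\lesssim\delta$ at all times, $\mathsf T_N\la\mu\delta^2=\delta'^2$.

\emph{Step 5: the noise.} By \eqref{noise}, the It\^o correction is $\la\eps^2T\la\delta'^2$. Before time $\tau$ we always have $\|\mathcal E^{1/2}\|_I\le C_R\delta$, so on $\G$ the martingale is $\la\eps\sqrt T\delta\la\delta'^2$.

Combining these bounds with \eqref{back}, and taking the maximum over $I_0$, we obtain
\[
D^2\le(CR^{-1}+C_Rc_0)\D^2+\ell^C(\delta'+\iota)^2 .
\]
Choose $R$ and then $c_0$ so that the first coefficient is at most $1/4$. Then $\D\la\delta'+\iota$, and the left side of \eqref{en} is $\la(\delta'+\iota)^2$. The other claims follow from \eqref{back} and its first derivatives, using \eqref{zpt} and Proposition \ref{disp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Work on $\G$. Each $t\le\tau$ lies in a window with $t_0=0$ or with $t-t_0\ge T$. In the first case $\iota\le\kappa\lambda$, and in the second $\iota\le\nu\delta$. So Proposition \ref{energy} gives $\|\omega(t)\|_\X\la\delta'$ for all $t\le\tau$. It follows that $\iota\la\delta'$, and hence $\D\la\delta'$, for every window and every $t\le\tau$ in it.

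We can remove the weight $a$ by summing over $O(\ell^3)$ intervals $[t-1/\lambda,t]$. By Lemma \ref{zero}, \eqref{heat} and Propositions \ref{disp} and \ref{energy}, the first four inequalities of \eqref{boot} then hold with $\ell^C\mu^{1/2}\delta$ in place of $\delta$. This is less than $\delta$ for large $K$. Together with Lemma \ref{shear} and continuity in time, this forces $\tau=T_\nu$. Finally \eqref{damp} follows from \eqref{withlog}.
\end{proof}

\section{Analysis of the Fast Dynamics with Frozen Mean Flow}\label{secfrozen}
The Euler equation linearized at $U$ is $\p_tf+L_Uf=0$, where $L_Uf=U\p_xf-U''\p_x\Delta^{-1}f$. The next lemma says that its vorticity flux is the time derivative of $-\frac12\Pp_U(f,f)$. No sign condition on $U''$ is needed.

\begin{lemma}\label{corr}
For admissible $U$, the form $\Pp_U$ is symmetric and $|\Pp_U(f,g)|\lesssim\|f\|_\Di\|g\|_\Di$. For real $f\in H^2_D$,
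\[
m_U(z;f,\p_xf)=0,\qquad\Pp_U(f,L_Uf)=-\langle f\,\p_x\Delta^{-1}f\rangle .
\]
\end{lemma}
\begin{proof}
The bound follows from \eqref{LAP}. The form $m_U$ is symmetric and invariant under translations in $x$, which gives the first identity. With $\psi=\Delta^{-1}f$,
\[
\frac{L_Uf-z\p_xf}{U-z}=-\Big(-\Delta+\frac{U''}{U-z}\Big)\p_x\psi,\qquad\text{so}\qquad m_U(z;f,L_Uf)=-\int\frac{\langle f\p_x\psi\rangle}{U-z}\,dy .
\]
Plemelj's formula gives the second identity.
\end{proof}

For real $\phi\in C_c^2(\R)$ and $0<r\le1$, let $|\phi|_r=r^{-1}\|\phi\|_{L^1}+\|\phi'\|_{L^1}+r\|\phi''\|_{L^1}$.

\begin{lemma}\label{pair}
Let $U$ and $\tilde U$ be admissible, and let $f,g$ have finite Dini norm.
\begin{enumerate}
\item If $|m_U(c+i\eta;f,g)|\le\Lambda/\eta$ for $c\in\R$ and $0<\eta\le1$, then $|(\phi,\Pp_U(f,g))|\lesssim\Lambda|\phi|_r$.
\item We have $|(\phi,\Pp_U(f,f)-\Pp_{\tilde U}(f,f))|\lesssim|\phi|_r\,\|U'-\tilde U'\|_{L^\infty}\|f\|_\Di^2$.
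\end{enumerate}
\end{lemma}
\begin{proof}
Extend $U$ to $\R$ with slope $1$ and let $F=\phi\circ U^{-1}$, so that $|F|_r\lesssim|\phi|_r$. The function $m=m_U$ is real on $\R\setminus U([-1,1])$. Therefore $\pi(\phi,\Pp_U)=\operatorname{Im}\int F(c)m(c+i0)\,dc$. Since $m$ is holomorphic, differentiating $\int(F+i\eta F')m(c+i\eta)\,dc$ in $\eta$ gives
\begin{equation}\label{HS}
\int Fm(c+i0)\,dc=\int(F+irF')m(c+ir)\,dc-\int_0^r\!\!\int\eta F''m(c+i\eta)\,dc\,d\eta .
\end{equation}
This proves the first claim.

For the second, let $\epsilon=\|U'-\tilde U'\|_{L^\infty}$, so that $|U-\tilde U|\le2\epsilon$. For $z=c+i\eta$,
\[
\|(U-z)^{-1}-(\tilde U-z)^{-1}\|_{L^1}\lesssim\epsilon/\eta .
\]
An integration by parts shows that multiplication by $(U''-\tilde U'')/(U-z)$ has norm $\lesssim\epsilon/\eta$ from $H_0^1$ to $H^{-1}$. Since $L^1_yL^2_x\subset H^{-1}$, the resolvent identity and \eqref{LAP} give $|m_U-m_{\tilde U}|\lesssim\epsilon\|f\|_\Di^2/\eta$. Apply \eqref{HS} to this difference. The remaining term is controlled by $\|\phi\circ U^{-1}-\phi\circ\tilde U^{-1}\|_{L^1}\lesssim\epsilon\|\phi'\|_{L^1}$.
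\end{proof}

On a window, the true fast process satisfies $d\omega_{\neq}=(-L_U\omega_{\neq}+\mathcal Z)\,dt+\eps\Psi\,dW$, where
\[
\mathcal Z=\nabla\cdot\mathbf Z_{\neq}-q\,\p_x\omega_{\neq},\qquad\mathbf Z=\nu\nabla\omega-u(\omega_{\neq}+q'),\qquad q=\langle v^1\rangle-U .
\]
For $t\le\tau$, the Sobolev and trace inequalities on the rescaled strips give
\begin{equation}\label{dini}
\|\omega_{\neq}\|_\Di\lesssim\ell\delta,\qquad\|\omega_{\neq}\|_{L^\infty_yL^4_x}\lesssim\delta .
\end{equation}

\begin{lemma}\label{err}
On $\G$ and for $t\le T_\nu$, we have $|(\phi,\Pp_U(\omega_{\neq},\mathcal Z))|\la\delta\,\mathsf e(t)|\phi|_r$, where the integral of $\mathsf e$ over any window is $\la\lambda^{1/2}\delta$.
\end{lemma}
\begin{proof}
Let $\mathsf e=\nu\|\nabla\omega\|_{L^\infty_yL^2_x}+\lambda\||\p_x|^{3/2}u\|_{L^2}$. By \eqref{prod},
\[
\|\nabla\omega\|_{L^\infty_yL^2_x}\lesssim\delta/\lambda+\lambda\Big(\sum_I\|\p_y\nabla\omega\|_I^2\Big)^{1/2}.
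\]
So \eqref{boot} and \eqref{damp} give the bound on $\int\mathsf e$.

Next, $\|u\|_{L^2_yL^4_x}+\|u^2\|_{L^\infty}\lesssim\||\p_x|^{3/2}u\|_{L^2}$. By \eqref{basic} and \eqref{dini}, $\mathbf Z$ is $O(\mathsf e)$ in $L^2$, and its second component is $O(\mathsf e)$ in $L^\infty_yL^2_x$. For $z=c+i\eta$ we have $\|(U-z)^{-2}\|_{L^1}\lesssim1/\eta$. An integration by parts therefore gives $\|(U-z)^{-1}\nabla\cdot\mathbf Z_{\neq}\|_{H^{-1}}\lesssim\mathsf e/\eta$.

By Lemma \ref{corr}, subtracting a constant from $q$ does not change $m_U(z;\omega_{\neq},\mathcal Z)$. Subtract $q(y_c)$, where $y_c$ minimizes $|U-c|$. The function $\tilde q=(q-q(y_c))/(U-z)$ satisfies $|\tilde q|+\eta|\tilde q'|\lesssim\lambda$. Hence, for $\eta\le1$,
\[
\|\tilde q\,\p_x\omega_{\neq}\|_{H^{-1}}\lesssim\lambda\eta^{-1}\|\p_xu\|_{L^2}\le\mathsf e/\eta .
\]
By \eqref{LAP} and \eqref{dini}, $|m_U(z;\omega_{\neq},\mathcal Z)|\lesssim\ell\delta\,\mathsf e/\eta$. Now apply Lemma \ref{pair}.
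\end{proof}

\section{Analysis of the Averaged Equation}\label{secavg}

\begin{proposition}\label{wp}
If $c_0$ is small and $\kappa\le c_0$, then \eqref{avg} has a unique mild solution on $[0,\sigma]$ with $\|\p_y\bar\omega_0\|_{C^{1/4}}\le c_0$. The profile $\bar U$ is admissible, $\|\F(\bar U)\|_{C^{1/4}}\lesssim1$, and $\|\p_y\bar\omega_0\|_{C^{1/4}}\lesssim\kappa^2$.
\end{proposition}
\begin{proof}
Consider admissible profiles with $U''$ in a small ball of $C^{1/4}$. Let $\Theta(y,y')=\int_0^1(1-s)U''(y+s(y'-y))\,ds$. Then
\[
\frac1{U(y')-U(y)-i0}=\frac1{U'(y)}\Big(\frac1{y'-y-i0}-\frac\Theta{U'(y)+(y'-y)\Theta}\Big).
\]
By the Plemelj--Privalov theorem, this kernel maps $C^{1/4}$ functions vanishing at $\pm1$ boundedly into $C^{1/4}$. The formula shows that this operator is a Lipschitz function of $U''\in C^{1/4}$.

Apply it to $\langle\Psi_j\varphi\rangle$ and to $U''\langle\varphi\tilde\varphi\rangle$, with $\varphi,\tilde\varphi\in H_0^1$. We find that
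\[
y\mapsto\frac{\Psi_j}{U-U(y)-i0}\in H^{-1},\qquad y\mapsto\frac{U''}{U-U(y)-i0}\in\mathcal L(H_0^1,H^{-1})
\]
are of class $C^{1/4}$, with Lipschitz dependence on $U''$. The second is small in this norm. A Neumann series and \eqref{noise} then show that $U''\mapsto\F(U)$ is bounded and Lipschitz with values in $C^{1/4}$.

After even reflection of $\F$, equation \eqref{avg} reads
\[
\p_y\bar\omega_0(t)=-\kappa^2\int_0^t\nu\p_y^2e^{\nu(t-s)\p_y^2}\F(\bar U(s))\,ds .
\]
By the Schauder estimate for the heat equation, the integral operator is bounded on $L^\infty_tC^{1/4}$, uniformly in $\nu$ and in the length of the time interval. Also $\bar U''=\W'+\p_y\bar\omega_0$, and $\|\W'\|_{C^{1/4}}\lesssim c_0$ before $\sigma$. The contraction mapping theorem completes the proof.
\end{proof}

The drift does not vanish. The function $m_U(z;f,f)$ is bounded and holomorphic off $U([-1,1])$, so Cauchy's formula gives $m_U(z;f,f)=\int\Pp_U(f,f)(U-z)^{-1}dy$. At infinity it equals $z^{-2}\|f\|_{H^{-1}}^2+O(z^{-3})$. Comparing coefficients,
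\[
\int\F(U)\,dy=0,\qquad\int U\F(U)\,dy=-\mathfrak e .
\]
Thus all the injected energy is passed to the mean flow, and $\F(U)$ is not constant if $\Psi\neq0$. For example, if $\W=0$, then $\kappa^{-2}\bar\omega_0(t/\nu)$ converges as $\kappa\to0$ to a non-zero solution of a forced heat equation.

\section{Proof of the Main Theorem}\label{secproof}

\subsection{Averaging of the Flux}
We work on $\G$. The bound \eqref{stab} is contained in Proposition \ref{apriori}. Since $\delta^2\lambda^{-3/2}=\ell^{2K}\kappa^2\nu^{1/6}$, for \eqref{rate} it suffices to show that $|\omega_0-\bar\omega_0|\la\delta^2\lambda^{-3/2}$. We first prove this after smoothing, and at the initial times of windows.

\begin{proposition}\label{grid}
Let $Y$ be the maximum of $\|e^{\lambda^2\p_y^2}(\omega_0-\bar\omega_0)(t_1)\|_{L^\infty}$ over $t_1\in T\mathbb N_0\cap[0,T_\nu]$. On $\G$ we have $Y\la\delta^2\lambda^{-3/2}$.
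\end{proposition}
\begin{proof}
Fix $t_1$, and fix a point $y_1$ in a $\nu$-net of $[-1,1]$. For $s\le t_1$, let $\xi=\lambda^2+\nu(t_1-s)$ and $r=\min(1,\sqrt\xi)$. Let $\phi_s(y)=\p_yp_\xi(y_1,y)$, where $p_\xi$ is the Dirichlet heat kernel. We extend $\phi_s$ to $\R$ by reflection and a fixed cutoff. Duhamel's formula gives
\begin{equation}\label{duh}
e^{\lambda^2\p_y^2}(\omega_0-\bar\omega_0)(t_1,y_1)=\int_0^{t_1}\big(\phi_s,\J-\eps^2\F(\bar U)\big)\,ds .
\end{equation}
Put $\Lambda_s=r^{-2}e^{-\xi}$. The standard heat kernel bounds give
\[
|\phi_s|_r\lesssim\Lambda_s,\qquad\|\phi_s\|_{L^1}\lesssim r\Lambda_s\le\lambda^{-1},\qquad\int_0^{t_1}\|\p_s\phi_s\|_{L^1}\,ds\lesssim\lambda^{-1}.
\]
Moreover $\Lambda_s$ is increasing in $s$, and
\[
\int_0^{t_1}\Lambda_s\,ds\lesssim\ell/\nu,\qquad\sum_{s\in T\mathbb N_0,\ s\le t_1}\Lambda_s\lesssim\lambda^{-2}.
\]
On each interval $[t_0,t_0+T]$, take $U=U_{t_0}$. It\^o's formula and Lemma \ref{corr} give
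\begin{align*}
\big(\phi_s,\J-\eps^2\F(U)\big)\,ds={}&-\tfrac12\,d\big(\phi_s,\Pp_U(\omega_{\neq},\omega_{\neq})\big)+\tfrac12\big(\p_s\phi_s,\Pp_U(\omega_{\neq},\omega_{\neq})\big)\,ds\\
&+\big(\phi_s,\Pp_U(\omega_{\neq},\mathcal Z)\big)\,ds+\eps\sum_j\big(\phi_s,\Pp_U(\omega_{\neq},\Psi_j)\big)\,dW^j .
\end{align*}
We integrate, sum over $t_0<t_1$, and bound the four terms using \eqref{dini}.
\begin{itemize}
\item The first term telescopes, except for the changes of $U$. Its end values are $\la\delta^2/\lambda$. By \eqref{boot}, $\|U'_{t_0+T}-U'_{t_0}\|_{L^\infty}\le\lambda$. So by Lemma \ref{pair} the changes of $U$ contribute $\la\lambda\delta^2\sum\Lambda_s\lesssim\delta^2/\lambda$.
\item The second term is $\la\delta^2/\lambda$.
\item By Lemma \ref{err}, the third term is $\la\lambda^{1/2}\delta^2\sum\Lambda_s\lesssim\delta^2\lambda^{-3/2}$.
\item The fourth term has quadratic variation $\la\eps^2\delta^2\int\Lambda_s\,ds\la\kappa^2\delta^2$. On $\G$ it is $\la\kappa\delta\le\delta^2/\lambda$.
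\end{itemize}

It remains to replace $U$ by $\bar U(s)$. Proposition \ref{wp} and Duhamel's formula give $\|\bar\omega_0(s)-e^{\lambda^2\p_y^2}\bar\omega_0(t_0)\|_{L^\infty}\la\kappa^2\lambda$. With \eqref{boot}, this yields $\|U'-\bar U'(s)\|_{L^\infty}\le Y+\lambda$. By Lemma \ref{pair},
\[
\eps^2\int_0^{t_1}\big|(\phi_s,\F(U)-\F(\bar U))\big|\,ds\lesssim\kappa^2\ell\,(Y+\lambda).
\]
Since $|\J|\lesssim\delta^2$, the expression \eqref{duh} has Lipschitz constant $\la\delta^2/\nu$ in $y_1$. So passing from the net to all $y_1$ costs $\la\delta^2$. Altogether
\[
Y\le\ell^C\delta^2\lambda^{-3/2}+C\kappa^2\ell\,Y,
\]
and the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $t\le T_\nu$, choose a window containing it with $t_0=0$ or $t-t_0\ge T$. In the first case $\omega_0(t_0)=\bar\omega_0(t_0)$, and in the second $\nu(t-t_0)\ge\lambda^2$. Duhamel's formula from $t_0$ and the maximum principle give
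\[
\|(\omega_0-\bar\omega_0)(t)\|_{L^\infty}\lesssim Y+\int_{t_0}^t\frac{\delta\|u^2(s)\|_{L^\infty}+\eps^2}{\sqrt{\nu(t-s)}}\,ds .
\]
For $t-s\le1$ use $\|u^2\|_{L^\infty}\lesssim\delta$. For $t-s\ge1$ use Cauchy--Schwarz and \eqref{damp}. The integral is then $\la\delta^2\nu^{-1/2}+\kappa^2\lambda\lesssim\delta^2\lambda^{-3/2}$. With Proposition \ref{grid}, this proves \eqref{rate} for large $K$.
\end{proof}

\subsection{Moments and Optimality of the Exponent}

\begin{proof}[Proof of Corollary \ref{cor}]
Transport conserves $\|w-1\|_{L^2}$. So It\^o's formula and the Burkholder--Davis--Gundy inequality give
\[
\E\sup_{t\le\nu^{-N}}\big(\|w-1\|_{L^2}+\|\W\|_{L^2}\big)^{2p}\le C(p)\nu^{-Np},
\]
and $\bar\omega_0$ is bounded. We may therefore assume that $\nu^{-N}\le T_\nu$. By Cauchy--Schwarz, the complement of $\G$ contributes at most $C(p)\nu^{-Np/2}e^{-\ell^2/2}$ to the expectation. This is smaller than any power of $\nu$. On $\G$ we use \eqref{rate}.
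\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Apply It\^o's formula to $\frac12\|v\|_{L^2}^2=-\frac12(w,\Delta^{-1}w)$. The transport term drops out. Both $\Delta^{-1}w$ and $w-1$ vanish on the walls, so the viscous term is $-\nu(w,w-1)$. The It\^o correction is at least $\eps^2\mathfrak e$. We may assume $\tau_M>0$. Up to time $\tau_M$ we have $\|v\|_{L^2}^2+|(w,w-1)|\le C'M^2$. Therefore
\[
\nu(\kappa^2\mathfrak e-C'M^2)\,\E(t\wedge\tau_M)\le C'M^2 .
\]
Let $t\to\infty$ and take $C=2C'$.
\end{proof}

\end{document}
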